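\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\qed}{\hfill\ensuremath{\square}}
\newcommand{\pf}{\medskip\noindent{\sl Proof}.~}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathbb L}
\newcommand{\NN}{\mathbb N}
\newcommand{\ii}{\mathrm i}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The Optimal Arrangement of Identical Conductivity
Inhomogeneities at Small Volume Fraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the hexagonal array is the unique periodic arrangement of
identical conducting disks with the least effective conductivity, whenever
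the area fraction is below an absolute constant. The constant is
independent of the contrast and of the number of disks per period. The
proof rests on the high-order terms of the multipole expansion. We also
show that in three dimensions the face-centered cubic array is not always
optimal.
\end{abstract}

\noindent{\footnotesize Mathematics subject classification (MSC2020):
35B27, 74Q20, 52C15}

\noindent{\footnotesize Short title: Optimal arrangement of inhomogeneities}

\section{Introduction}

Let $Z=\{z_j\}$ be a periodic subset of $\mathbb R^2=\mathbb C$, with any
period lattice and any number $N$ of points per period. Suppose that the
disks $D_j=B(z_j,r)$ have disjoint closures. They have conductivity
$k\neq1$, and the background has conductivity $1$. Let $\chi$ be the
indicator function of their union, $\sigma=1+(k-1)\chi$, and
$f=\la\chi\ra$, where $\la\cdot\ra$ is the mean over a period. The
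effective conductivity is the symmetric matrix $\sigma^*$ given by
$$
e\cdot\sigma^*e=\min_{v\text{ periodic}}\la\sigma|e+\nabla v|^2\ra .
$$
For $k=0$ and $k=\infty$ it is defined as the monotone limit. Put
$$
\beta=\frac{k-1}{k+1},\qquad
\Pcal(Z)=\frac1{2\beta}\tr\bigl[(\sigma^*-I)(\sigma^*+I)^{-1}\bigr].
$$
Let $\zeta=e^{\ii\pi/3}$ and $\LL=\mathbb Z+\zeta\mathbb Z$. We rescale so
that $Z$ has the same density as $\LL$; thus $f=2\pi r^2/\sqrt3$. The
effective conductivity of $\LL$ is a scalar $\sigma_{\rm hex}$.

We ask which arrangement is extremal when $f$ and $k$ are given. Our main
result answers this question for dilute composites.

\begin{thm}\label{main}
There is an absolute constant $f_0>0$ such that, for $0<f\le f_0$, every
$k\in[0,\infty]\setminus\{1\}$ and every periodic $Z$,
\begin{equation}\label{ineq}
\Pcal(Z)\ge\Pcal(\LL),
\end{equation}
with equality only if $Z$ is congruent to $\LL$. In particular,
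$\frac12\tr\sigma^*\ge\sqrt{\det\sigma^*}\ge\sigma_{\rm hex}$ if $k>1$,
and $\sqrt{\det\sigma^*}\le\sigma_{\rm hex}$ if $k<1$.
\end{thm}

No isotropy is assumed, and the disks may cluster or leave large voids.
The inequality extends to random arrangements (see the end of section 5).
One might expect the densest lattice to play the same role in space. This
is false.

\begin{thm}\label{three}
Consider identical balls in $\mathbb R^3$. If $f\le\pi/\sqrt{18}$ is close
to $\pi/\sqrt{18}$ and $k-1>0$ is small, then the hexagonal close-packed
and face-centered cubic arrays satisfy
$\tr\sigma^*_{\rm hcp}<\tr\sigma^*_{\rm fcc}$. Moreover, there are
stationary arrangements whose effective conductivity is a scalar and is
smaller than that of the face-centered cubic array with the same volume
fraction.
\end{thm}

The study of regular arrays goes back to Rayleigh \cite{R}. The hexagonal
array was computed by Perrins et al.\ \cite{PMM}; their result gives
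$\Pcal(\LL)=f(1+0.0754\ldots\beta^2f^6+\cdots)$, while the
Hashin--Shtrikman bound \cite{HS} corresponds to $\Pcal=f$. The extremal
role of periodic arrays was studied by Kozlov \cite{K} and by Berlyand and
Mityushev \cite{BM}.

The closest earlier work is that of Mityushev and Rylko \cite{MR}, who
assert that the hexagonal lattice is minimal among isotropic arrays at low
concentration. As we understand it, their argument minimizes the
coefficients of the expansion in $f$ one after another, with the centers
held fixed. We do not claim as new that this procedure singles out the
hexagonal lattice. However, such a comparison holds for $f$ below a
threshold which depends on the competitor, and so it does not identify the
minimizer at any given $f>0$. The difficulty is that polycrystals and
slowly deformed lattices make the low-order coefficients arbitrarily small
without making them zero. They must be compared with $\LL$ to all orders
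and uniformly in $N$. Theorem \ref{main} does this. It is thus a
crystallization theorem, in the sense of \cite{BL}, for a long-range
many-body energy.

Our starting point is the method of Ammari and Kang \cite{AK}. They use the
decomposition of the potential into a harmonic part and a refraction part
\cite{KS}, expand the harmonic part at the center of the inhomogeneity, and
resolve each Taylor term exactly, uniformly in the contrast. They observe
that the high-order terms take over when the leading ones vanish. An optimal
arrangement is in precisely this situation. We show that the first four
Taylor coefficients measure the failure of an elliptic function to satisfy
the equation $U''=6U^2$, and hence control the distance to a hexagonal
lattice. The fifth coefficient then fixes the spacing. The link between
pole configurations and such differential equations is classical
\cite{AMM}. The use of local lattice charts, with errors charged to
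defects, follows Theil \cite{T}.

Section 2 expresses $\Pcal$ through multipole coefficients. Section 3
proves the rigidity estimate, and section 4 evaluates lattice sums over
nearly hexagonal sets. Theorem \ref{main} is proved in section 5 and
Theorem \ref{three} in section 6.

\section{Layer Potentials and Multipole Coefficients}

Throughout, $C$ denotes absolute constants and $r$ is small. Sums over $i$
run over one period, and sums over $j$ run over all of $Z$. By periodicity,
the two indices of a double sum may be exchanged. We suppose that
$0<k<\infty$ until the end of section 5.

We write the single layer representation of \cite{KS,AK} in complex form.
Let $S$ be the periodic Beurling transform, that is, the Fourier multiplier
with $S\bar\partial=\partial$ and $S1=0$. On periodic functions supported
in the disks, define
$$
TF=\chi\,\overline{SF},\qquad
(F,G)=\frac1{\pi r^2}\sum_i\int_{D_i}F\,\overline G .
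$$
Then $T$ is antilinear, symmetric for $\re(\cdot,\cdot)$, and of norm at
most $1$. Also $\|\chi\|^2=N$.

\begin{lem}\label{var}
We have
$$
\frac Nf\,\Pcal(Z)=((I-\beta^2T^2)^{-1}\chi,\chi)
=\max_F\bigl\{N-\|F-\chi\|^2+\beta^2\|TF\|^2\bigr\}.
$$
\end{lem}

\pf Let $E=u_x+\ii u_y$ be a periodic solution field and $J=\sigma E$.
Since $E$ is curl free and $J$ is divergence free,
$\overline{SE}=E-\la E\ra$ and $\overline{SJ}=\la J\ra-J$. Put
$F=\chi(J+E)$ and $e=\la J+E\ra$. Then $J-E=\beta F$, and therefore
$$
(I+\beta T)F=e\chi,\qquad
(\sigma^*-I)(\sigma^*+I)^{-1}e=\beta\la F\ra .
$$
Write $(I+\beta T)^{-1}=(I-\beta T)(I-\beta^2T^2)^{-1}$ and take the trace
over $e=1,\ii$. The antilinear part contributes zero, which gives the first
equality. The second holds because $I-\beta^2T^2$ is positive definite.
\qed

\medskip
The functions $e_{j,n}=\sqrt{n+1}\,((\bar z-\bar z_j)/r)^n$ on $D_j$ are
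orthonormal. We write $F_{j,n}$ for the coefficients of $F$, and $F_j$ for
its restriction to $D_j$. The Beurling transform of $e_{j,n}$ in the whole
plane is $0$ in $D_j$ and $-\sqrt{n+1}\,r^{n+2}(z-z_j)^{-n-2}$ outside.
Taylor expansion at $z_i$ gives, when $F$ is a combination of the $e_{j,n}$
with $n\ge1$,
\begin{equation}\label{mult}
\overline{(TF)_{i,m}}=-\sum_n t_{mn}r^{m+n+2}\sum_{j\ne i}
\frac{F_{j,n}}{(z_j-z_i)^{m+n+2}},
\end{equation}
where
$$
t_{mn}=(-1)^n\sqrt{\frac{n+1}{m+1}}\binom{m+n+1}{m},
\qquad |t_{mn}|\le4^{m+n+1}.
$$
Likewise, outside the disks $-r^{-2}S\chi$ coincides with an elliptic
function $U$ whose poles are the points of $Z$. Its Laurent expansions are
$$
U(z)=(z-z_i)^{-2}+\sum_{m\ge0}c_m(i)(z-z_i)^m ,
$$
and
\begin{equation}\label{Tchi}
\overline{(T\chi)_{i,m}}=-\frac{r^{m+2}c_m(i)}{\sqrt{m+1}} .
\end{equation}
Since $U'=-2\sum_j(z-z_j)^{-3}$, formula (\ref{mult}) also holds for
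$F=\chi$ when $m\ge1$. We define the {\it defect} of $Z$ by
$$
\Dcal=\sum_i\sum_{m=0}^3r^{2m+4}|c_m(i)|^2 .
$$

Let $G_q=\sum_{\lambda\in\LL\setminus\{0\}}\lambda^{-q}$ for $q\ge3$, and
$G_2=0$. These numbers are real, they vanish unless $6$ divides $q$, and
$G_6\ne0$. For $Z=\LL$ we have $c_0=0$ by symmetry and $c_4=c_*:=5G_6$.
Denote the corresponding operator, on the span of the $e_n=e_{0,n}$, by
$T_0$. Then
$$
\overline{(T_0F)_m}=-\sum_nt_{mn}r^{m+n+2}G_{m+n+2}F_n,
\qquad \|T_0\|\le Cr^6 .
$$
Put $F^*=(I-\beta^2T_0^2)^{-1}e_0$ and $K=T_0F^*$. Both have real
coefficients. Only $n\equiv0$ occurs in $F^*$ and only $m\equiv4\pmod6$
occurs in $K$. Uniformly in $\beta$,
\begin{equation}\label{hex}
\|F^*-e_0\|\le Cr^{12},\qquad K=-\sqrt5\,G_6r^6e_4+O(r^{12}).
\end{equation}
By Lemma \ref{var},
\begin{equation}\label{hexvalue}
\Pcal(\LL)/f=1-\|F^*-e_0\|^2+\beta^2\|K\|^2 .
\end{equation}

\section{Rigidity of the Low-Order Terms}

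Consider the elliptic function $\Phi=U''-6U^2$. Near $z_i$,
\begin{equation}\label{Phi}
\Phi=\Pi_i-(10c_2+6c_0^2)-(6c_3+12c_0c_1)(z-z_i)+O(|z-z_i|^2),
\end{equation}
where $c_m=c_m(i)$ and
$$
\Pi_i(z)=-12c_0(i)(z-z_i)^{-2}-12c_1(i)(z-z_i)^{-1}.
$$
Let $\wp_i$ be the Weierstrass function with $g_2=0$ and $g_3=28c_4(i)$;
it is $z^{-2}$ if $c_4(i)=0$. Its set of poles $\LL_i$ is a rotated copy of
$s_i\LL$, where
$$
s_i=|c_4(i)/c_*|^{-1/6}\in(0,\infty],
$$
and $\LL_i=\{0\}$ if $s_i=\infty$.

If $\Dcal=0$, then $\Phi$ has no poles and vanishes by (\ref{Phi}). The
recursion (\ref{rec}) below then gives $U=\wp_i(\cdot-z_i)$. Since the
density of $Z$ is that of $\LL$, the two sets are congruent. We now make
this argument quantitative.

The functions $\Phi''$ and $\sum_j\Pi_j''$ have the same principal parts,
and both are derivatives of elliptic functions. Hence they are equal, and
the remainder in (\ref{Phi}) is
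$$
E_i(z)=\sum_{j\ne i}\bigl[\Pi_j(z)-\Pi_j(z_i)-\Pi_j'(z_i)(z-z_i)\bigr].
$$
Let $\Omega_i=\overline{B(z_i,10)}\setminus\bigcup_jD_j$ and
$$
\eps_i=\sum_{m=0}^3|c_m(i)|+\sup_{\Omega_i}|E_i|,\qquad
\mathcal E=\sum_i\eps_i^2 .
$$
If $\eps_i\le1$, then $|\Phi-\Pi_i|\le C\eps_i$ on $\Omega_i$.

\begin{lem}\label{size}
We have $\mathcal E\le Cr^{-10}\log^2(1/r)\,\Dcal$.
\end{lem}

\pf The terms $|c_m(i)|$ are covered by the definition of $\Dcal$. Let
$d_j^2=r^4|c_0(j)|^2+r^6|c_1(j)|^2$ and $L=\log(1/r)$. For $|z-z_j|\ge r$
and $a=0,1,2$,
$$
|\Pi_j^{(a)}(z)|\le Cr^{-3}d_j|z-z_j|^{-1-a}.
$$
Call $j$ near if $0<|z_j-z_i|\le20$. Since the disks are disjoint,
$\sum_{\rm near}|z-z_j|^{-2}\le Cr^{-2}L$ for $z\in\Omega_i\cup\{z_i\}$. We
apply the Cauchy--Schwarz inequality to the near terms $\Pi_j(z)$ and
$\Pi_j(z_i)$, and Taylor's formula to the far terms. This gives
$$
\sup_{\Omega_i}|E_i|\le Cr^{-4}L^{1/2}\Bigl(\sum_{\rm near}d_j^2\Bigr)^{1/2}
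+Cr^{-3}\sum_{j\ne i}\frac{d_j}{|z_j-z_i|^2(1+|z_j-z_i|)} .
$$
Each point is near at most $Cr^{-2}$ others, and the symmetric kernel in
the last sum has row sums at most $Cr^{-2}L$. Squaring, summing over $i$
and using Schur's test completes the proof. \qed

\begin{lem}\label{sep}
For every $M\ge1$ there are $\delta_M,\ell_M\in(0,1)$ such that, if
$\eps_i\le\delta_M$ and $|c_4(i)|\le M$, then $|z_j-z_i|\ge\ell_M$ for all
$j\ne i$.
\end{lem}

\pf Let $z_i=0$, and let $\ell$ be the distance to the nearest other point.
For $2r\le s\le\min(\ell,1)$ put
$$
\tilde U(w)=s^2U(sw),\qquad \tilde\wp(w)=s^2\wp_i(sw),\qquad
\tilde\Phi(w)=s^4\Phi(sw).
$$
Denote their Laurent coefficients by $u_m$, $p_m$ and $\varphi_m$. The
circle $|z|=s/2$ lies in $\Omega_i$. Hence the regular part of $\tilde\Phi$
is at most $C\eps_i$ for $|w|\le1/2$, and $|\varphi_m|\le C2^m\eps_i$. For
$m\ge5$,
\begin{equation}\label{rec}
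(m-4)(m+3)u_m=6\sum_{a+b=m-2,\ a,b\ge0}u_au_b+\varphi_{m-2}.
\end{equation}
The $p_m$ satisfy the same recursion with $\varphi=0$, and
$|u_m-p_m|\le\eps_i$ for $m\le4$. Since $6(m-1)\le3(m-4)(m+3)$, induction
gives
$$
|u_m|,\ |p_m|\le Q^{m+2}/10,\qquad |u_m-p_m|\le\eps_iQ^{m+2}
$$
for a large $Q=Q(M)\ge10$. Thus $V=\tilde U-\tilde\wp$ satisfies
$|V|+|V'|\le C_M\eps_i$ on $|w|=1/(2Q)$. Moreover,
\begin{equation}\label{ode}
V''=12\tilde\wp V+6V^2+\tilde\Phi .
\end{equation}
By Gronwall's inequality, if $\eps_i$ is small, the bound
$|V|\le C_M\eps_i$ persists along any path of bounded length on which
$\tilde\wp$ is bounded and $|\tilde\Phi|\le C_M\eps_i$.

Choose $\ell_M$ so that $\tilde\wp$ has no pole in $0<|w|\le3$ when
$s\le\ell_M$. Suppose that $\ell<\ell_M$. Take $s=\ell$, and let $w_j$ be a
nearest rescaled point. Go radially to the boundary of its disk and then
once around this boundary. This path enters no disk other than $D_i$, so
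$|V|\le C_M\eps_i$ on it. But $\oint(w-w_j)V\,dw=2\pi\ii$. This is a
contradiction if $\delta_M$ is small. \qed

\begin{lem}\label{rigid}
There is an absolute constant $\delta>0$ such that the following holds if
$\eps_i\le\delta$ and $s_i\ge1/2$. Every point of $Z$ or of $z_i+\LL_i$ in
$B(z_i,9)$ is within $C\eps_i$ of exactly one point of the other set.
Moreover, $|c_4(j)-c_4(i)|\le C\eps_i$ for $z_j\in B(z_i,9)$.
\end{lem}

\pf Use the preceding proof with $M=64|c_*|$ and $s=\ell_M$. Then
$V=U-\wp_i(\cdot-z_i)$ and $V'$ are $O(\eps_i)$ on a circle $|z-z_i|=\rho$,
where $\rho\le1/20$ is an absolute constant. We may assume $r\ll\rho$.

Consider a point of $\Omega_i\cap B(z_i,9.5)$ at distance at least $\rho/2$
from $z_i+\LL_i$. It can be joined to this circle by a path of bounded
length in $\Omega_i$ that stays at distance $\rho/4$ from $z_i+\LL_i$.
Indeed, going around the disks lengthens a path by a factor of at most
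$\pi/2$. By (\ref{ode}), $|V|\le C\eps_i$ at all such points.

The contour integral used above now shows that every $z_j\in B(z_i,9.4)$ is
within $2\rho/3$ of $z_i+\LL_i$. Hence, for $\lambda\in z_i+\LL_i$ in
$B(z_i,9.2)$, we have $|V|\le C\eps_i$ on the circle $|z-\lambda|=\rho$.
On this circle,
$$
\frac1{2\pi\ii}\oint(z-\lambda)V\,dz
$$
equals the number of enclosed points of $Z$ minus one. So there is exactly
one such point $z_j$. Next, $\oint(z-\lambda)^2V\,dz=4\pi\ii(z_j-\lambda)$
gives $|z_j-\lambda|\le C\eps_i$. The last assertion follows from
$2\pi\ii\,c_4(j)=\oint(z-z_j)^{-5}U\,dz$. \qed

\medskip
Call $i$ {\it regular} if $\eps_i\le\delta$ and $1/2\le s_i\le2$. Such a
point has six neighbors. Label them $z_{i(\nu)}$, in counterclockwise
order, by the sixth roots of unity $\nu$, and define $\omega$ and $x_\nu$
by
\begin{equation}\label{frame}
z_{i(\nu)}-z_i=\nu\omega(1+x_\nu),\qquad \sum_\nu x_\nu=0 .
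\end{equation}
Then $|x_\nu|\le C\eps_i$ and $|\omega|=s_i+O(\eps_i)$. The six labelings
give the six values $\zeta^a\omega$, and we write $\omega_i$ for any of
them. We call the pair $(i,\omega)$ a {\it frame}. Changing the frame
permutes the $x_\nu$ cyclically. Therefore
\begin{equation}\label{cancel}
\text{for fixed $\nu$, the sum of $x_\nu$ over the six frames at $i$ is
zero.}
\end{equation}

Let $A_i$ be the area of the Voronoi cell of $z_i$, divided by $\sqrt3/2$.
Then $\sum_iA_i=N$. At a regular point, $A_i/|\omega_i|^2$ is a smooth
function of $(x_\nu)$ that is invariant under cyclic permutations. Its
linear part vanishes by (\ref{frame}). Together with Lemma \ref{rigid},
this gives
\begin{equation}\label{area}
\begin{array}{ll}
A_i=|\omega_i|^2+O(\eps_i^2)&\text{if $i$ is regular},\\[2pt]
A_i\ge\min(s_i^2,3)-C\eps_i&\text{if $\eps_i\le\delta$ and $s_i\ge1/2$}.
\end{array}
\end{equation}

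\section{Lattice Sums over Nearly Hexagonal Sets}

In this section we assume that $\Dcal>0$. Given a frame $\phi=(i,\omega)$
for which $i(\nu)$ is regular, let $\tau_\nu\phi=(i(\nu),\omega')$ be the
frame in which $z_i$ has the label $-\nu$. Then $\tau_{-\nu}$ inverts
$\tau_\nu$, and
\begin{equation}\label{step}
\omega'\bigl(1+x_{-\nu}(\tau_\nu\phi)\bigr)=\omega\bigl(1+x_\nu(\phi)\bigr).
\end{equation}

Call a regular point {\it central} if $3/4\le|\omega_i|\le5/4$. A central
point is at distance more than $1/2$ from all other points. Fix a small
absolute constant $\eta\le\delta$. For central $i$, let $n_i$ be the
largest integer $n\ge0$ such that
$$
n\sum_{|z_j-z_i|\le2n}\eps_j^2\le\eta^2 .
$$
By Chebyshev's inequality, for $t\ge1$,
\begin{equation}\label{count}
\#\{i\text{ central}:n_i<t\}\le Ct^3\mathcal E .
\end{equation}
Let $H_n$ be the hexagon of points of $\LL$ at graph distance at most $n$
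from $0$.

\begin{lem}\label{chart}
Let $\phi=(i,\omega)$ be a frame at a central point. For
$\lambda\in H_{n_i}$, the maps $\tau_\nu$ can be applied successively along
any shortest lattice path from $0$ to $\lambda$. The sum of the $\eps_j$
along the path is at most $2\eta$ when $\lambda\ne0$, and all the frames
met have parameter $\omega+O(\eta)$. The final point $Y(\lambda)$ does not
depend on the path. The map $Y$ is injective, and its image contains
$Z\cap B(z_i,n_i/2)$.
\end{lem}

\pf We argue by induction along the path. Its steps lie in two adjacent
directions, so the points visited are distinct, and they lie in
$B(z_i,2n_i)$. By the Cauchy--Schwarz inequality, the sum of their $\eps_j$
is at most $2\eta$. By Lemma \ref{rigid} and (\ref{step}), $s_j$ and the
frame parameter change by $O(\eta)$ in total. Hence the next point is again
regular.

Two shortest paths differ by interchanges of consecutive steps. Lemma
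\ref{rigid}, applied at the preceding point, shows that an interchange does
not alter the endpoint. If $\lambda,\lambda'\in H_{n_i}$ are adjacent, then
either one of them lies on a shortest path to the other, or they have a
common predecessor. In both cases
$$
Y(\lambda')-Y(\lambda)=\omega(\lambda'-\lambda)+O(\eta).
$$
Thus the piecewise affine extension of $Y$ to the convex hull of $H_{n_i}$
differs from $z_i+\omega\lambda$ by a $C\eta$-Lipschitz map. It is
therefore injective and covers $B(z_i,n_i/2)$. By Lemma \ref{rigid}, the
image triangles contain no points of $Z$ except their vertices. \qed

\medskip
Let $M\ge64|c_*|$ be a constant to be chosen later, and put
$$
N_M=\#\{i:|c_4(i)|>M\},\qquad \Theta=N_M+C_M\mathcal E ,
$$
where $C_M\ge1$ is large and depends only on $M$. We claim that
\begin{equation}\label{tail}
\sum_{i\text{ central}}\Bigl[(1+n_i)^{-4}
+\sum_{z_j\notin Y(H_{n_i})}|z_j-z_i|^{-6}\Bigr]\le C\Theta ,
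\end{equation}
with $C$ independent of $M$. By (\ref{count}), the first terms have sum at
most $C\mathcal E$. The points at distance at least $\ell_M$ from all
others contribute at most $C\ell_M^{-2}(1+n_i)^{-4}$ to the inner sum. By
Lemma \ref{sep}, there are at most $N_M+\delta_M^{-2}\mathcal E$ other
points per period. Each of them contributes at most $C$ after summation
over the central points $i$. This proves (\ref{tail}).

Fix a smooth function $0\le g\le1$, supported in $(0.9,1.1)$ and equal to
$1$ on $[0.95,1.05]$. For $n=6,12,\dots$ put
$$
\alpha_n(\omega)=g(|\omega|)(\omega/|\omega|)^n .
$$
At a regular point let $g_j=g(|\omega_j|)$ and
$\alpha_n(j)=\alpha_n(\omega_j)$. At other points let both be zero. Finally,
let $\alpha_0=1$ everywhere. The next lemma says that certain lattice sums
have their hexagonal values up to an error which is {\it quadratic} in the
$\eps_i$.

\begin{lem}\label{sums}
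{\rm(a)} If $a\ge6$ and $n\ge0$ are multiples of $6$ and $q=a+n$, then
$$
\Bigl|\sum_{i:\,g_i>0}\alpha_a(i)\Bigl[\sum_{j\ne i}
\frac{\alpha_n(j)}{(z_j-z_i)^q}-\frac{\alpha_n(i)G_q}{\omega_i^q}\Bigr]
\Bigr|\le C^q\Theta .
$$
{\rm(b)} If $n\ge6$ is a multiple of $6$ and $n+2\le q\le n+5$, then
$$
\sum_i\Bigl|\sum_{j\ne i}\frac{\alpha_n(j)}{(z_j-z_i)^q}\Bigr|^2
\le C^q\Theta .
$$
\end{lem}

\pf (a) We average over the six frames at each central point. By
(\ref{tail}), we may discard the points $z_j$ outside $Y(H_{n_i})$, and the
terms of $G_q$ outside $H_{n_i}$.

Fix $\lambda$ at graph distance $t\ge1$ from $0$, and a shortest path
$\nu_1,\dots,\nu_t$ to it. For a frame $\phi_0=(i,\omega)$ with $i$ central
and $n_i\ge t$, let $\phi_s=\tau_{\nu_s}\phi_{s-1}$, and let
$\omega^{(s)}$ be the parameter of $\phi_s$. Define $y\in\mathbb C^{2t}$ by
$$
y_{2s-1}=x_{\nu_s}(\phi_{s-1}),\qquad y_{2s}=x_{-\nu_s}(\phi_s).
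$$
Then $\|y\|_1\le C\eta$. Each map $\phi_0\mapsto\phi_s$ is injective, also
modulo periods, so
\begin{equation}\label{ysum}
\sum_{\phi_0}\|y\|_1^2\le Ct^2\mathcal E .
\end{equation}
By (\ref{frame}) and (\ref{step}),
$$
\omega^{(s)}=\omega\prod_{u\le s}\frac{1+y_{2u-1}}{1+y_{2u}},\qquad
Y(\lambda)-z_i=\sum_{s=1}^t\nu_s\omega^{(s-1)}(1+y_{2s-1}).
$$
Hence the summand $\alpha_a(\omega)\alpha_n(\omega^{(t)})(Y(\lambda)-z_i)^{-q}$
is a smooth function $w(\omega,y)$. It is unchanged when $\omega$ is
replaced by $\zeta\omega$, and its partial derivatives of order at most two
are bounded by $C^qt^{-6}$. Taylor's formula gives
$$
w(\omega,y)=\frac{\alpha_a(\omega)\alpha_n(\omega)}{(\omega\lambda)^q}
+\sum_{u=1}^{2t}w_u(\omega)[y_u]+O(C^qt^{-6}\|y\|_1^2),
$$
where each $w_u(\omega)$ is real linear. Within the same error, we may
evaluate $w_u$ at the parameter of the frame $\phi_s$ to which $y_u$
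belongs. By (\ref{ysum}), these errors have sum at most
$C^qt^{-4}\mathcal E$.

Now fix $u$ and reindex the linear terms by $\phi_s=(j,\omega')$. They
vanish unless $0.9\le|\omega'|\le1.1$, in which case $j$ is central.
Suppose that $n_j\ge2t$. Starting from any of the six frames at $j$, follow
the path backwards. By Lemma \ref{chart} we reach a central point $i$ with
$B(z_i,2t)\subset B(z_j,4t)$, and hence with $n_i\ge t$. So all six frames
at $j$ occur in the sum. They have the same $w_u$, and their terms cancel by
(\ref{cancel}). By (\ref{count}) and the Cauchy--Schwarz inequality, the
remaining terms are bounded by
$$
C^qt^{-6}\sum_{j\text{ central},\ n_j<2t}\eps_j\le C^qt^{-9/2}\mathcal E ,
$$
where $j$ runs over one period. There are $2t$ values of $u$ and $6t$
values of $\lambda$ for each $t$. The errors are therefore summable over
$t$, and (a) follows.

(b) For central $i$, the same expansion gives
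$$
\alpha_n(\omega^{(t)})(Y(\lambda)-z_i)^{-q}
=\alpha_n(\omega)(\omega\lambda)^{-q}+O(C^qt^{-6}\|y\|_1).
$$
The main terms have sum zero over $H_{n_i}\setminus\{0\}$, since $6$ does
not divide $q$. By (\ref{ysum}) and Minkowski's inequality, the errors have
$\ell^2$ norm at most $C^q\mathcal E^{1/2}$. The points outside
$Y(H_{n_i})$ contribute at most $C^q(1+n_i)^{-4}$, because $\alpha_n$ is
supported on central points.

If $i$ is not central, the inner sum is bounded by $C^q$, so it suffices to
estimate its first power. By Lemma \ref{chart}, $z_i$ lies in the chart of
no point $j$ with $g_j>0$. Exchanging $i$ and $j$ and using (\ref{tail})
completes the proof. \qed

\section{Derivation of the Optimal Bound}

We shall prove the stronger inequality
\begin{equation}\label{stable}
\Pcal(Z)-\Pcal(\LL)\ge\frac{\beta^2f}{16}\,\frac{\Dcal}{N}.
\end{equation}
By section 3, we may assume $\Dcal>0$. In Lemma \ref{var} we use a trial
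field which copies the hexagonal solution, with the local orientation:
$$
F_{j,n}=\alpha_n(j)F^*_n,\qquad n=0,6,12,\dots
$$
Thus $F=F_0^*\chi+F'$, where $F'$ contains the modes $n\ge6$. Since
$\|F-\chi\|^2\le N\|F^*-e_0\|^2$, it suffices by (\ref{hexvalue}) to show
that
\begin{equation}\label{goal}
\|TF\|^2\ge N\|K\|^2+\Dcal/16 .
\end{equation}

When $g_i>0$, let $K_i$ have the coefficients
$(\omega_i/|\omega_i|)^{m+2}K_m$. It contains only modes $m\ge4$.
Therefore
\begin{equation}\label{split}
\begin{aligned}
\|(TF)_i\|^2\ge{}&\sum_{m=0}^3|(TF)_{i,m}|^2
+g_i\bigl(2\re((TF)_i,K_i)-\|K\|^2\bigr)\\
&+(1-g_i)|(TF)_{i,4}|^2 .
\end{aligned}
\end{equation}
We estimate the three terms in turn.

Use $|a+b|^2\ge\frac12|a|^2-|b|^2$ and $F_0^*\ge1$. Then (\ref{mult}),
(\ref{Tchi}), (\ref{hex}) and Lemma \ref{sums}(b) give
\begin{equation}\label{one}
\sum_i\sum_{m=0}^3|(TF)_{i,m}|^2\ge\Dcal/8-Cr^{12}\Theta .
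\end{equation}

For the second term, apply Lemma \ref{sums}(a) with $a=m+2$. Since
$|K_m|\le Cr^6$, the errors have sum at most
$Cr^6\sum_{q\ge6}(Cr)^q\Theta$. We obtain
$$
\sum_ig_i\re((TF)_i,K_i)=\sum_ig_i\psi(|\omega_i|)+O(r^{12}\Theta),
$$
where, with $q=m+n+2$, $\gamma_0=1$ and $\gamma_n=g$ for $n>0$,
$$
\psi(s)=-\sum_{m,n}t_{mn}r^qG_qK_mF_n^*\,\gamma_n(s)s^{-q}.
$$
We have $\psi(1)=\|K\|^2$ exactly. With $\kappa=5G_6^2$, we also have
$\psi(s)=\kappa r^{12}s^{-6}+O(r^{18})$ in $C^2([0.9,1.1])$. Put
$$
p=-\psi'(1)=6\kappa r^{12}+O(r^{18}).
$$
The function $2\psi(s)+ps^2$ is convex on $[0.9,1.1]$ and has its minimum
at $s=1$. By (\ref{area}), it follows that
\begin{equation}\label{two}
\sum_ig_i\bigl[2\re((TF)_i,K_i)-2\|K\|^2+p(A_i-1)\bigr]\ge-Cr^{12}\Theta .
\end{equation}

For the third term, note that (\ref{mult}) and (\ref{hex}) give
$|(TF')_{i,4}|\le Cr^{24}$ for every $i$. By (\ref{Tchi}),
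$$
W_i:=|(TF)_{i,4}|^2+p(A_i-1)-\|K\|^2
$$
satisfies
$$
W_i\ge\kappa r^{12}\bigl[(1-Cr)(s_i^{-12}+6A_i)-7-Cr\bigr].
$$
Suppose that $g_i<1$. There are three cases.

If $s_i<1/2$, then $W_i\ge r^{12}|c_4(i)|^2/10$. This case includes all
points with $|c_4(i)|>M$, and $g_i=0$ at these points.

If $s_i\ge1/2$ and $\eps_i\le\delta$, then $|s_i-1|\ge1/25$. On this range
$s^{-12}+6\min(s^2,3)-7$ has a positive lower bound. So $W_i\ge0$ by
(\ref{area}), provided that $\delta$ was chosen small enough.

If $\eps_i>\delta$, then $W_i\ge-Cr^{12}\ge-Cr^{12}\eps_i^2/\delta^2$.

Altogether,
\begin{equation}\label{third}
\sum_i(1-g_i)W_i\ge r^{12}\bigl(M^2N_M/10-C\mathcal E\bigr).
\end{equation}

Now sum (\ref{split}) over $i$ and add $p\sum_i(A_i-1)=0$. By (\ref{one}),
(\ref{two}) and (\ref{third}),
$$
\|TF\|^2-N\|K\|^2\ge\Dcal/8
+r^{12}\bigl[(M^2/10-C)N_M-CC_M\mathcal E\bigr].
$$
Here $C$ does not depend on $M$, so we may fix $M$ with $M^2\ge10C$. By
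Lemma \ref{size}, the right-hand side is then at least
$$
\bigl(1/8-Cr^2\log^2(1/r)\bigr)\Dcal .
$$
This proves (\ref{goal}) and (\ref{stable}) for all $r$ below an absolute
constant.

Since $\Dcal$ does not depend on $k$, (\ref{stable}) passes to the limits
$k\to0$ and $k\to\infty$. Equality in (\ref{ineq}) forces $\Dcal=0$, and
then $Z$ is congruent to $\LL$. Finally,
$(\sigma-1)/(\sigma+1)=\tanh(\frac12\log\sigma)$, and $\tanh$ is odd and
concave on $[0,\infty)$. Jensen's inequality, applied to the two
eigenvalues of $\sigma^*$, gives the determinant bounds. The proof of
Theorem \ref{main} is complete. \qed

\medskip
For $0<k<\infty$ and $f<f_0$, inequality (\ref{ineq}) also holds for every
stationary ergodic arrangement. To see this, keep the disks contained in a
square of side $L$ and repeat them periodically. As $L\to\infty$, the area
fractions and the effective conductivities converge almost surely to those
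of the random medium \cite{BP}. The deleted disks occupy a vanishing
fraction of the square and do not affect the limit.

\section{The Three-Dimensional Case}

We now prove Theorem \ref{three}; the notation of this section is
independent of that of sections 2--5. Write $x=(x',x_3)$,
$h=\sqrt{2/3}$ and $v=(1+\zeta)/3$. Take balls of diameter $1$ centered at
the layers $(\LL+t_lv)\times\{lh\}$, $l\in\mathbb Z$. For fcc, $t_l=l$. For
hcp, $t_l$ is $0$ for even $l$ and $1$ for odd $l$.

Let $\Psi$ be periodic with $\Delta\Psi=\chi-f$. The Neumann series for the
cell problem gives
$$
\tr\sigma^*=3+3f(k-1)-f(1-f)(k-1)^2
+\la\chi|\nabla^2\Psi|^2\ra(k-1)^3+O((k-1)^4).
$$
In the ball $B$ centered at $0$, write $\Psi=(1-f)|x|^2/6-\varphi/24$, with
$\varphi$ harmonic. Let $(\varphi,\psi)$ be the mean of
$\nabla^2\varphi:\nabla^2\psi$ over $B$, and $\|\cdot\|$ the associated
Hermitian seminorm. All the balls are equivalent, so
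$$
\la\chi|\nabla^2\Psi|^2\ra=f\bigl((1-f)^2/3+\|\varphi\|^2/576\bigr).
$$
The left-hand side is at most $f(1-f)$, whence $\|\varphi\|\le12.3$. It is
also continuous in the radius. The first assertion of the theorem therefore
follows from the next lemma.

\begin{lem}\label{hcp}
We have $\|\varphi_{\rm hcp}\|^2-\|\varphi_{\rm fcc}\|^2<-0.01$.
\end{lem}

\pf Put $\gamma=4\pi/\sqrt3$ and $c=e^{-\gamma h}=0.002674\ldots$. For
$\xi\ne0$ in the reciprocal lattice of $\LL$, write
$e^{\ii\xi\cdot v}=e^{2\pi\ii s(\xi)/3}$ with $s(\xi)\in\{0,\pm1\}$. The
vectors with $s(\xi)\neq0$ have $|\xi|/\gamma=1,2,\sqrt7,\sqrt{13},4,\dots$,
with multiplicities $6,6,12,12,6,\dots$. By Poisson summation in each layer,
$$
\varphi=\varphi_0+\sum_{l\ne0}
\bigl[\cos(2\pi t_l/3)\,C_l+\sin(2\pi t_l/3)\,S_l\bigr].
$$
Here $\varphi_0$ is even in $x'$ and is the same for both arrays, and
\begin{align*}
C_l&=\sum_{s(\xi)\ne0}\frac\gamma{|\xi|}\cos(\xi\cdot x')\,
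e^{-|\xi||x_3-lh|},\\
S_l&=\sum_{s(\xi)\ne0}\frac\gamma{|\xi|}s(\xi)\sin(\xi\cdot x')\,
e^{-|\xi||x_3-lh|}.
\end{align*}
The parts that are even and odd in $x'$ are orthogonal, and we treat them
separately.

For $q,q'\in\mathbb C^3$ with $q\cdot q=q'\cdot q'=0$, integration over $B$
gives
$$
(e^{q\cdot x},e^{q'\cdot x})=4b^4J(b),\qquad
b^2=\frac{q\cdot q'}2,\qquad J(b)=\frac{3(b\cosh b-\sinh b)}{b^3}.
$$
Hence $w_\xi^\pm=(\gamma/|\xi|)e^{\ii\xi\cdot x'\pm|\xi|x_3}$ satisfies
\begin{equation}\label{waves}
\begin{gathered}
\|w_\xi^\pm\|\le\sqrt6\,\gamma e^{|\xi|/2},\qquad
|(w_\xi^+,w_{\xi'}^+)|\le6\gamma^2e^{\sqrt{|\xi||\xi'|}},\\
|(w_\xi^+,w_{\xi'}^-)|\le
6\gamma^2\,\frac{|\xi||\xi'|+\xi\cdot\xi'+1}{|\xi||\xi'|}.
\end{gathered}
\end{equation}
Let $S^\pm=\sum_{|\xi|=\gamma}s(\xi)\sin(\xi\cdot x')e^{\pm\gamma x_3}$.
The sign $s(\xi)$ alternates around this shell. With $u=\gamma/2$,
\begin{align*}
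(S^+,S^-)&=6\gamma^4\bigl[-4J(2\ii u)+\tfrac92J(\ii\sqrt3u)
-\tfrac12J(\ii u)\bigr]=6\gamma^4(-0.3255\ldots),\\
\|S^+\|^2&=6\gamma^4\bigl[4J(2u)-\tfrac92J(\sqrt3u)+\tfrac12J(u)\bigr]
=6\gamma^4(63.6\ldots).
\end{align*}
Thus $c^2(S^+,S^-)<-0.0387$ and $c^2\|S^+\|^2<7.58$.

{\it The odd part.} Let $X=S_1+S_3+S_5+\cdots$ and
$Y=S_1-S_2+S_4-S_5+\cdots$, and let a tilde denote reflection in $x_3$. The
odd parts of $\varphi_{\rm hcp}$ and $\varphi_{\rm fcc}$ are
$\frac{\sqrt3}2(X+\tilde X)$ and $\frac{\sqrt3}2(Y-\tilde Y)$. They
contribute
$$
\tfrac32\bigl[\|X\|^2-\|Y\|^2+(X,\tilde X)+(Y,\tilde Y)\bigr].
$$
The sum of $e^{-|\xi|lh}$ over $l\ge1$ and $s(\xi)\ne0$ is at most
$m=6c+9\cdot10^{-5}$. In the last bound of (\ref{waves}), the terms
$\xi\cdot\xi'$ cancel on summation. So each of $(X,\tilde X)$ and
$(Y,\tilde Y)$ is at most
$$
c^2(S^+,S^-)+6.12\gamma^2(m^2-36c^2)<-0.0377 .
$$
The first bound of (\ref{waves}) gives $\|X\|\le c\|S^+\|+1.7<4.5$ and
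$\|X-Y-c^2S^+\|<9\cdot10^{-5}$.

In $c^2(X,S^+)$, the first shell contributes less than $0.0203$. The shell
$|\xi|=2\gamma$ contributes a negative amount: its terms are negative
multiples of $S^+(2x)$, and homogeneous harmonic polynomials of different
degrees are orthogonal. By (\ref{waves}), the other shells contribute at
most $36\gamma^2c^2\cdot0.26<0.0036$. Therefore
$$
\|X\|^2-\|Y\|^2\le2(X,X-Y)<2(0.0203+0.0036+0.0005)=0.0488 .
$$
The odd part thus contributes less than $-0.0399$.

{\it The even part.} The even parts differ by
$$
\psi=\tfrac32c^2\sum_qe^{q\cdot x}+\psi',
$$
where $q$ runs over the twelve vectors $(\ii\xi,\pm\gamma)$ with
$|\xi|=\gamma$. By (\ref{waves}), $\|\psi'\|<2.7\cdot10^{-4}$ and
$\|\psi\|<0.0865$. Hence
$$
\|\psi\|^2+2(\varphi_{\rm fcc},\psi')<0.0142 .
$$
By symmetry, $\varphi_{\rm fcc}$ has no Taylor terms of degree $2$ or of odd
degree. Its terms of degree $n\ge4$ are those of $\sum_y|x-y|^{-1}$, summed
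over the nonzero fcc lattice points. The reproducing property of the
Legendre polynomials gives
$$
3c^2\sum_q(\varphi_{\rm fcc},e^{q\cdot x})
=108c^2\gamma^2\sum_{n=4,6,\dots}a_n\frac{(\gamma/4)^{n-2}}{(n-2)!},
$$
where
$$
a_n=\frac1{12}\sum_{q,y}\frac{(q\cdot y/\gamma)^n}{|y|^{2n+1}} .
$$
Poisson summation yields
$$
a_4=\frac38\sum_{\lambda\in\LL\setminus\{0\}}|\lambda|^{-5}
+\frac\gamma{12}\sum_{l\ge1}\sum_{\xi\ne0}|\xi|^3\cos(l\,\xi\cdot v)
e^{-|\xi|lh}=2.535\ldots-1.648\ldots<0.9 .
$$
The twelve nearest points contribute $-299/72$ to $a_6$ and $17/32$ to
$a_8$. For the others we use $|q\cdot y|\le\gamma|y|$, $|y|\ge\sqrt2$, and
the classical value $\sum_{|y|>1}|y|^{-7}=1.359\ldots$ \cite{JI}. This
gives $a_6<-2.75$, $a_8<1.3$, and $a_n<12.4$ for $n\ge10$. The series over
$n$ is therefore less than $0.35$, while $108c^2\gamma^2<0.0407$. The even
part thus contributes less than $0.0142+0.0143=0.0285$. Adding the two
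contributions proves the lemma. \qed

\medskip
To obtain an isotropic arrangement, divide space into cubes of side $L$,
with a uniform random shift. Fill the cubes independently with the hcp
array, transformed by a uniformly chosen symmetry of the cube, and delete
the balls that meet a face. The law is invariant under the symmetries of
the cube, so the effective conductivity is a scalar $\sigma_L$. Trial
potentials with affine boundary values on each cube give
$$
\limsup_{L\to\infty}\sigma_L\le\tfrac13\tr\sigma^*_{\rm hcp}.
$$
The volume fraction tends to $f$ from below, and $\sigma^*_{\rm fcc}$ is
continuous in the volume fraction. Taking $L$ large completes the proof of
Theorem \ref{three}. \qed

\medskip
We close by stating what has not been proved. The constant $f_0$ is not
computed, and our argument does not decide whether the hexagonal array
remains optimal for $f>f_0$. In three dimensions, Theorem \ref{three} rules
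out the face-centered cubic array in one range of parameters, but does not
identify the minimizer there.

\end{document}
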